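# The relative van Est theorem for Lie groupoids, by induction on the degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a proper wide subgroupoid of a Lie groupoid $G$, and suppose that $G/K$ has a tubular structure. Salazar proved that van Est integration is a homotopy equivalence from the $K$-basic Lie algebroid complex to the differentiable complex of $G$, and that it is a right inverse of van Est differentiation. She also proved refinements for Cartan decompositions. We give a short proof of the whole theorem, for the same maps. Freezing the first argument of a homogeneous cochain gives a recursion for each map, and the required identities follow by inductions of one to three lines. No double complex, spectral sequence or perturbation lemma is needed.

## 1. Introduction

### Known results

For a connected Lie group with maximal compact subgroup $K$, van Est [vE] identified differentiable cohomology with Lie algebra cohomology relative to $K$. Hochschild and Mostow [HM] gave a treatment by injective resolutions. Explicit integration maps are due to Dupont [D], Shulman–Tischler [ST] and Guichardet [G].

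Weinstein and Xu [WX] defined the differentiation map for Lie groupoids. Crainic [C] proved van Est isomorphisms in cohomology, including one for proper actions, by means of a double complex. Cabrera, Mărcuț and Salazar [CMS] found an explicit local integration map. Li-Bland–Meinrenken [LM] and Meinrenken–Salazar [MS] obtained statements at the level of cochains by applying the Perturbation Lemma to the double complex. The paper [MS] treats Lie groups relative to a compact subgroup, Lie groupoids, and proper groupoid actions.

The theorem we reprove is Salazar's relative van Est theorem [S, Theorem 5.14]. The simplest proof I know is hers, which follows [MS]. It has these parts:

- the construction of a $K$-basic double complex with a horizontal and a vertical homotopy, and two applications of the Perturbation Lemma;
- the identification of one resulting map with averaging followed by differentiation [S, 5.12, 5.13, A.3], and a computation with bisections [S, 5.10];
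- the "back-and-forth" lemma of [MS];
- for the refinements, a further double subcomplex and the multiplicativity theorem of [C, LM].

### What is new

The contribution is a proof that needs none of these parts. Its main observation is that the averaged differentiation map satisfies the recursion (8) below. Paired with the evident recursion (6) for integration, this reduces the right-inverse identity to one line.

The proof uses the Poincaré homotopy formula in a vector space, the symmetry of second derivatives, and differentiation under the integral sign. No result of van Est theory is quoted, not even that the two maps commute with the differentials. There are two small gains over the statement in [S]: the homotopy has a closed formula, and multiplicativity in cohomology does not require a Cartan decomposition.

The tools are classical. Recursion against a contracting homotopy is the method behind the comparison theorem for resolutions, as in [HM, G], and it is used for averaging in [S, §2]. Our homotopy is a form of the prism operator. The map $D$ below is the usual map from Alexander–Spanier cochains to forms (compare [CM]). Formula (3) and the relevance of the identities (5) appear in [MS].

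Section 2 states the theorem and Section 3 proves it. Section 4 checks that (3) is the integration map of [S]. Section 5 recovers the averaging, normalization and transitive theorems of [S].

## 2. Statement

Let $G\rightrightarrows M$ be a Hausdorff Lie groupoid, with $gh$ defined when $s(g)=t(h)$. Let $K\subseteq G$ be a wide Lie subgroupoid that is proper, meaning that $(t,s)\colon K\to M\times M$ is proper. Let $B\subseteq A$ be the Lie algebroids of $K$ and $G$.

The right action of $K$ on $G$ is free and proper, so $X=G/K$ is a manifold and $G\to X$ is a surjective submersion. Put
$$G^m=t^{-1}(m),\qquad X^m=G^m/K,\qquad o_m=1_mK.$$
An arrow $g$ acts by a diffeomorphism $L_g\colon X^{s(g)}\to X^{t(g)}$. We have $T_{o_m}X^m=(A/B)_m$, so the differentials of the maps $L_k$, $k\in K$, define a representation of $K$ on $A/B$. This is the representation of [S, §3.2]: conjugation $g\mapsto b(t(g))^{-1}g\,b(s(g))$ by a local bisection $b$ of $K$ induces $L_{b(m)^{-1}}$ on $X^m$.

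**The complexes.** We write groupoid cochains in homogeneous form. Thus $C^p(G)$ consists of the smooth functions $F(g_0,\dots,g_p)$ of arrows with a common target that satisfy $F(ag_0,\dots,ag_p)=F(g_0,\dots,g_p)$. The corresponding function $f$ on composable arrows is given by
$$F(g_0,\dots,g_p)=f(g_0^{-1}g_1,\dots,g_{p-1}^{-1}g_p),$$
with $F=f\circ s$ when $p=0$. The differential and product are
$$(\delta F)(g_0,\dots,g_{p+1})=\sum_j(-1)^jF(g_0,\dots,\widehat{g_j},\dots,g_{p+1}),$$
$$(F\cup F')(g_0,\dots,g_{p+q})=F(g_0,\dots,g_p)\,F'(g_p,\dots,g_{p+q}).$$
The subcomplex $C(G)^K$ consists of the cochains that depend only on the cosets $g_jK$. We regard them as functions of points of $X$. Its normalized subcomplex $\widetilde C(G)^K$ consists of those that vanish when two consecutive cosets agree. Both are closed under $\cup$.

The space $C^p(A)_{K\text{-basic}}$ consists of the $K$-invariant sections of $\wedge^p(A/B)^*$. Such a section extends to $X$ by transporting its value at $o_{s(g)}$ to $gK$ with $L_g$. Its $K$-invariance says exactly that this is well defined. So $C(A)_{K\text{-basic}}$ is the space of smooth $G$-invariant families of forms on the fibres $X^m$. Pulled back to $G^m$, this is the usual description of algebroid cochains as left-invariant forms, so the Chevalley–Eilenberg differential is the fibrewise de Rham differential $d$.

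**Differentiation.** Fix a properly supported normalized Haar system $\mu$ on $K$. Every proper Lie groupoid has one [C, §2.1]. We use only the following properties: $\mu_m$ is a compactly supported probability measure on $K\cap G^m$, the family is left invariant, and integration against it preserves smooth dependence on $m$ and on parameters.

For $x=gK$, let $\nu_x$ be the image of $\mu_{s(g)}$ under $k\mapsto gk$. By left invariance it depends only on $x$. It is a probability measure *supported in the coset $x$*. Define
$$(\operatorname{Av}F)(x_0,\dots,x_p)=\int F(g_0,\dots,g_p)\,d\nu_{x_0}(g_0)\cdots d\nu_{x_p}(g_p).$$
Since each measure has mass one, $\operatorname{Av}$ commutes with $\delta$ and fixes the functions that depend only on cosets.

For a function $E$ on $(X^m)^{p+1}$ and vectors $v_1,\dots,v_p\in T_xX^m$, put
$$(DE)_x(v_1,\dots,v_p)=\sum_{\sigma\in S_p}\operatorname{sgn}(\sigma)\,\big(\partial^{(1)}_{v_{\sigma(1)}}\cdots\partial^{(p)}_{v_{\sigma(p)}}E\big)(x,\dots,x). \tag{1}$$
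The arguments are numbered $0,\dots,p$, and $\partial^{(j)}$ differentiates argument $j$. On $C(G)^K$ this is the standard formula for the van Est map $VE_G$ [S, Theorem 5.8], since the $j$-th action in that formula is right translation of the homogeneous variable $g_j$. The relative differentiation map is
$$V=VE_{G/K}=D\circ\operatorname{Av}.$$

**Integration.** A *tubular structure* is a diffeomorphism $\phi\colon A/B\to X$ over $M$ with $\phi(0_m)=o_m$. We call it *equivariant* if $\phi(k\xi)=L_k\phi(\xi)$ for all $k\in K$. A Cartan decomposition in the sense of [S] is, in particular, a $K$-equivariant diffeomorphism $A/B\times_MK\to G$ of the form $(\xi,k)\mapsto\psi(\xi)k$. Its equivariance reads $\psi(k\xi)k=k\psi(\xi)$. Hence the associated tubular structure $\phi(\xi)=\psi(\xi)K$ is equivariant.

For $g\in G^m$, the map $\phi_g=L_g\circ\phi\colon (A/B)_{s(g)}\to X^m$ is a global chart centred at $gK$. Let $T_g$ be the Poincaré operator in this chart. On forms of degree $q\geq1$ it is
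$$(T_g\beta)_v(w_1,\dots,w_{q-1})=\int_0^1\tau^{q-1}\beta_{\tau v}(v,w_1,\dots,w_{q-1})\,d\tau. \tag{2}$$
For a function $\beta$, let $T_g\beta$ be the number $\beta(gK)$. The integration map $R=R_{G/K}$ sends a $p$-form $\alpha$ to
$$(R\alpha)(g_0,\dots,g_p)=T_{g_p}\cdots T_{g_1}T_{g_0}\,\alpha. \tag{3}$$

**Theorem.** *Let $K\subseteq G$ be a proper wide Lie subgroupoid, and let $\phi$ be a tubular structure.*

**(a)** *The maps $V\colon C(G)\to C(A)_{K\text{-basic}}$ and $R\colon C(A)_{K\text{-basic}}\to C(G)$ are cochain maps, and $VR=1$.*

**(b)** *We have $RV-1=\delta H+H\delta$, where $H$ is given by (9) with $P=RV$. So $R$ and $V$ are mutually inverse homotopy equivalences.*

**(c)** *The map $R$ induces an algebra isomorphism in cohomology.*

**(d)** *Suppose that $\phi$ is equivariant, for example that it comes from a Cartan decomposition. Then $R$ takes values in $\widetilde C(G)^K$ and is a right inverse of $VE_G\colon\widetilde C(G)^K\to C(A)_{K\text{-basic}}$. Moreover, (b) and (c) hold with $\widetilde C(G)^K$ in place of $C(G)$.*

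## 3. Proof

### 3.1. The recursions

Fix $m\in M$. Until §3.4 we work on this one fibre and *impose no $G$-invariance*. Put
$$\mathcal C^p=C^\infty\big((G^m)^{p+1}\big),\qquad \Omega^p=\Omega^p(X^m).$$
The formulas of Section 2 define $\delta$, $\operatorname{Av}$, $V$ and $R$ on these spaces.

Augment both complexes by $\mathcal C^{-1}=\Omega^{-1}=\mathbb R$, with zero in lower degrees. In degree $-1$, let $\delta$ and $d$ be the inclusions of the constants, and let $\operatorname{Av}$, $D$, $V$ and $R$ be the identity.

For $g\in G^m$, let $\iota_g\colon\mathcal C^p\to\mathcal C^{p-1}$ freeze the first argument: $\iota_gF=F(g,\,\cdot\,)$. In degree $0$ this is evaluation at $g$. Both $\iota_g$ and $T_g$ are zero in negative degrees. A cochain $F$ of degree $p\ge0$ is determined by the cochains $\iota_gF$.

The definition of $\delta$ and the Poincaré homotopy formula give, in all degrees,
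$$\delta\iota_g+\iota_g\delta=1,\qquad dT_g+T_gd=1. \tag{4}$$
The integrand of (2) vanishes if $v=0$, and also if $v$ is a multiple of $w_1$. Therefore
$$(T_g\beta)_{gK}=0\quad(\deg\beta\geq1),\qquad T_gT_g=0. \tag{5}$$
The recursion for integration is immediate from (3):
$$\iota_gR=RT_g. \tag{6}$$
The recursion for differentiation is as follows.

**Lemma 1.** *Let $p\geq0$ and $x\in X^m$. For a smooth function $E$ on $(X^m)^{p+1}$, with $\iota_xE=E(x,\,\cdot\,)$, we have*
$$(DE)_x=(dD\iota_xE)_x. \tag{7}$$
*For $F\in\mathcal C^p$, we have*
$$(VF)_x=\int(dV\iota_gF)_x\;d\nu_x(g). \tag{8}$$

*Proof.* For $p=0$, both sides of (7) equal $E(x)$. For $p\ge1$, take local coordinates $y$ near $x$. By (1),
$$D\iota_xE=\sum_{j_2,\dots,j_p}\big(\partial^{(2)}_{j_2}\cdots\partial^{(p)}_{j_p}E\big)(x,y,\dots,y)\;dy^{j_2}\wedge\dots\wedge dy^{j_p}.$$
Apply $d$, with $x$ held fixed. The new derivative falls on one of the arguments $1,\dots,p$. On an argument $l\geq2$ it produces $\partial^{(l)}_{j}\partial^{(l)}_{j_l}$. This is symmetric in $j$ and $j_l$, so it cancels against $dy^j\wedge dy^{j_l}$. On argument $1$ it produces, at $y=x$, the form $(DE)_x$. This proves (7).

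For (8), apply (7) to $E=\operatorname{Av}F$. We have $\iota_x\operatorname{Av}F=\int\operatorname{Av}(\iota_gF)\,d\nu_x(g)$. The measure $\nu_x$ is fixed and compactly supported, so $dD$ passes under the integral. ∎

### 3.2. Three inductions

**Lemma 2.** *We have $V\delta=dV$, $\ \delta R=Rd$ and $VR=1$.*

*Proof.* All three hold in degree $-1$, because $V$ and $R$ preserve constants. Let $F$ and $\alpha$ have degree $p\ge0$, and assume the identities in degree $p-1$.

By (8) and (4), and because $dV\delta\iota_gF=ddV\iota_gF=0$,
$$(V\delta F)_x=\int(dV\iota_g\delta F)_x\,d\nu_x(g)=\int(dVF-dV\delta\iota_gF)_x\,d\nu_x(g)=(dVF)_x .$$

By (4) and (6), for every $g$,
$$\iota_g\delta R\alpha=R\alpha-\delta RT_g\alpha=R(\alpha-dT_g\alpha)=RT_gd\alpha=\iota_gRd\alpha .$$

By (8), (6) and (4),
$$(VR\alpha)_x=\int(dVRT_g\alpha)_x\,d\nu_x(g)=\int(dT_g\alpha)_x\,d\nu_x(g)=\int(\alpha-T_gd\alpha)_x\,d\nu_x(g)=\alpha_x .$$
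In the last step, $(T_gd\alpha)_x=0$ by (5), since $gK=x$ on the support of $\nu_x$. ∎

### 3.3. The homotopy

**Lemma 3.** *Let $P\colon\mathcal C\to\mathcal C$ be a cochain map that is the identity in degree $-1$ and takes smooth families of cochains to smooth families. Put $H=0$ in degrees $\le0$. For $F$ of degree $p\ge1$, put*
$$(HF)(g_0,\dots,g_{p-1})=\sum_{j=0}^{p-1}(-1)^j\,\Big(P\big[F(g_0,\dots,g_j,\,\cdot\,)\big]\Big)(g_j,\dots,g_{p-1}). \tag{9}$$
*Then $P-1=\delta H+H\delta$.*

*Proof.* The hypothesis on families makes $HF$ smooth. Fix $g$ and write $\iota=\iota_g$. Separating the term $j=0$ in (9) gives
$$\iota H=\iota P\iota-H\iota .$$
This also holds in degrees $\le 0$, where both sides are zero. Using (4) and $P\delta=\delta P$, we get
$$\iota\delta H=H-\delta\iota H=H-\delta\iota P\iota+\delta H\iota,$$
$$\iota H\delta=(\iota P-H)(1-\delta\iota)=\iota P-H-\iota\delta P\iota+H\delta\iota .$$
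Add these, and put $S=\delta H+H\delta$. The result is $\iota S=\iota P-P\iota+S\iota$. Thus $P-S$ commutes with every $\iota_g$.

In degree $-1$ we have $P-S=1$. If this holds in degree $p-1$ and $F\in\mathcal C^p$, then $\iota_g(P-S)F=(P-S)\iota_gF=\iota_gF$ for all $g$. Hence $(P-S)F=F$. ∎

### 3.4. Proof of (a) and (b)

Now let $m$ vary. The operators $\operatorname{Av}$, $D$ and $R$ are built from composition with smooth maps, fibrewise derivatives, and integrals over $[0,1]$ or against $\mu$. They therefore preserve smooth dependence on $m$ and on parameters. In particular, Lemma 3 applies to $P=RV$, and the resulting $H$ also preserves smooth dependence on $m$.

Left translation by an arrow $a$ carries $\nu_x$ to $\nu_{ax}$ and $\iota_g$ to $\iota_{ag}$. It carries $T_g$ to $T_{ag}$, because $\phi_{ag}=L_a\phi_g$. The operator $D$ commutes with all diffeomorphisms. Hence $\operatorname{Av}$, $V$, $R$ and $H$ commute with left translations.

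So these operators take smooth invariant families to smooth invariant families. In degrees $\geq 0$, such families form the complexes $C(G)$ and $C(A)_{K\text{-basic}}$. Dropping degree $-1$ does not affect the homotopy formula, because $H=0$ in degree $0$. Lemma 2 now gives (a), and Lemma 3 gives (b). ∎

### 3.5. Proof of (c)

Let $E$ and $E'$ be smooth functions on $(X^m)^{p+1}$ and $(X^m)^{q+1}$, with $p,q\geq 0$ and $\delta E'=0$. We claim that
$$D(E\cup E')=DE\wedge DE'. \tag{10}$$
For $p=0$ this holds because $D$ does not differentiate argument $0$. For $p\geq1$ we have $\iota_x(E\cup E')=(\iota_xE)\cup E'$. The form $DE'=VE'$ is closed by Lemma 2. So (7) and induction on $p$ give
$$D(E\cup E')_x=d\big(D\iota_xE\wedge DE'\big)_x=(dD\iota_xE)_x\wedge(DE')_x=(DE\wedge DE')_x .$$

Now let $\alpha,\alpha'\in C(A)_{K\text{-basic}}$ be closed. The cocycles $E=\operatorname{Av}R\alpha$ and $E'=\operatorname{Av}R\alpha'$ lie in $C(G)^K$, where $V=D$. By (a) and (10),
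$$V(E)=\alpha,\qquad V(E')=\alpha',\qquad V(E\cup E')=\alpha\wedge\alpha'.$$
Apply $R$ to these equations. By (b), $RV$ is the identity in cohomology, so
$$[R(\alpha\wedge\alpha')]=[E]\cup[E']=[R\alpha]\cup[R\alpha'].$$
Also $R1=1$, and $R$ is bijective in cohomology by (a) and (b). ∎

### 3.6. Proof of (d)

If $\phi$ is equivariant and $k\in K$, the charts $\phi_{gk}$ and $\phi_g$ differ by the linear map $\xi\mapsto k\xi$. Formula (2) is unchanged by a linear change of chart, so $T_{gk}=T_g$.

Hence, for every form $\alpha$ on $X^m$, invariant or not, the cochain (3) depends only on the cosets $g_jK$. It vanishes when two consecutive cosets agree, because $T_gT_g=0$. So $R$ maps $C(A)_{K\text{-basic}}$ into $\widetilde C(G)^K$, and
$$VE_G\circ R=DR=D\operatorname{Av}R=VR=1 .$$

Next let $F\in\widetilde C(G)^K$, and consider (9) with $P=RV$. Each term depends only on cosets. Suppose that $g_lK=g_{l+1}K$. The terms with $j>l$ vanish because $F$ is normalized, and the terms with $j\le l$ vanish because the values of $R$ are normalized. Thus $H$ preserves $\widetilde C(G)^K$, which gives (b) for this complex. The proof of (c) now takes place inside $\widetilde C(G)^K$, with $E=R\alpha$ and $E'=R\alpha'$. ∎

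## 4. Formula (3) is the integration map of [S]

In [S, §5.4], the integration map is defined in degree $p$ as $(-1)^p\,\mathsf q(\delta\mathsf k)^p\,\mathsf i$. We unwind this definition, as is done for groups in [MS, §3.3].

In homogeneous form, these operators act on $G$-equivariant families $\beta(g_0,\dots,g_r)$ of forms on $X^m$, where $g_j\in G^m$. The notation of [S] is recovered by taking $g_r$ to be a unit. The operator $\delta$ is the usual alternating sum, and $(\mathsf i\alpha)(g_0)=\alpha$. Put
$$(\kappa\beta)(g_0,\dots,g_r)=(-1)^r\,T_{g_r}\big(\beta(g_0,\dots,g_r)\big).$$
On families of forms of positive degree, $\kappa$ is $\mathsf k$. On families of functions, it is $(-1)^r\mathsf q$. So the map of [S] is $(\kappa\delta)^p\kappa\,\mathsf i$.

We claim that $\gamma_r=(\kappa\delta)^r\kappa\,\mathsf i\alpha$ satisfies
$$\gamma_r(g_0,\dots,g_r)=T_{g_r}\cdots T_{g_0}\alpha\qquad(0\le r\le p).$$
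This is clear for $r=0$. Assume it for some $r<p$. Every term of $(\delta\gamma_r)(g_0,\dots,g_{r+1})$ except the last begins with $T_{g_{r+1}}$, and so is killed by $\kappa$, by (5). The last term is $(-1)^{r+1}\gamma_r(g_0,\dots,g_r)$, and applying $\kappa$ to it gives the claim for $r+1$. The case $r=p$ is (3).

The Theorem therefore contains [S, Theorem 5.14], with the same hypotheses and the same maps.

## 5. Averaging, normalization and the transitive case

Lemma 3 also gives [S, Theorems 2.5 and 2.6]. No tubular structure is needed for these.

**Corollary 4.** *The inclusions $\widetilde C(G)^K\subseteq C(G)^K\subseteq C(G)$ are homotopy equivalences, and $\operatorname{Av}$ is a homotopy inverse of the second. The statement about the first inclusion does not require $K$ to be proper.*

*Proof.* The map $\operatorname{Av}$ is the identity on $C(G)^K$. Lemma 3 with $P=\operatorname{Av}$, together with §3.4, shows that it is homotopic to the identity on $C(G)$.

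For the first inclusion, call $F\in\mathcal C^p$ normalized if it vanishes whenever two consecutive arguments agree. The operators $\delta$ and $\iota_g$ preserve this property. Define $N=1$ in degree $-1$, and then $\iota_gN=\iota_g\delta N\iota_g$. Explicitly,
$$(NF)(g_0,\dots,g_p)=(\delta N\iota_{g_0}F)(g_0,\dots,g_p).$$
Induction in this formula shows that $N$ has normalized values, commutes with left translations, and preserves both smooth families and dependence on cosets only. It is a cochain map, since inductively
$$\iota_gN\delta=\iota_g\delta N(1-\delta\iota_g)=\iota_g\delta N-\iota_g\delta\delta N\iota_g=\iota_g\delta N.$$
It fixes each normalized $F$, since inductively
$$\iota_gNF=\iota_g\delta\iota_gF=\iota_gF-\delta\iota_g\iota_gF=\iota_gF.$$
So $N$ retracts $C(G)^K$ onto $\widetilde C(G)^K$. Lemma 3 with $P=N$ gives a homotopy to the identity, and by (9) this homotopy preserves $C(G)^K$. ∎

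Finally, suppose that $K$ is proper and transitive, and fix $z\in M$. Let $\mu_m$ be the left translate of the Haar probability measure of the isotropy group $K_z$ by any arrow of $K$ from $z$ to $m$. Locally this arrow can be chosen smoothly in $m$, so $\mu$ has the properties required in Section 2. Write $r$ for restriction to the isotropy at $z$, and $V_z$, $R_z$ for the van Est maps of $(G_z,K_z)$. The following is [S, Theorem 5.19].

**Corollary 5.** *Given a tubular structure, we have $rV=V_zr$, and all four maps in this identity are homotopy equivalences. If the tubular structure is equivariant, then $\mathrm{ext}\circ R_z\colon C(\mathfrak g_z)_{K_z\text{-basic}}\to C(G)$ is a homotopy equivalence and a right inverse of $rV$. Here $\mathrm{ext}$ is the inverse of $r$ on the relative complexes.*

*Proof.* Every coset in $X^z$ meets $G_z$, so $X^z=G_z/K_z$. A $G_z$-invariant cochain or form on this fibre extends uniquely to a $G$-invariant family by left translation. The family is smooth because $t\colon s^{-1}(z)\to M$ has local sections. Hence $r$ is an isomorphism on $C(G)^K$ and on $C(A)_{K\text{-basic}}$.

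For $x\in X^z$, the measure $\nu_x$ is the same for $(G,K)$ as for $(G_z,K_z)$. This gives $rV=V_zr$. The maps $V$ and $V_z$ are homotopy equivalences by the Theorem, and hence so is $r\colon C(G)\to C(G_z)$.

By (3), $rR=R_zr$. In the equivariant case, part (d) lets us rewrite this as $\mathrm{ext}\circ R_z=R\circ\mathrm{ext}$. This map is a homotopy equivalence, and $rVR\circ\mathrm{ext}=r\circ\mathrm{ext}=1$. ∎
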